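\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\cp}{\rtimes_\delta\widehat{G}}
\newcommand{\dcp}[1]{\rtimes_\delta\widehat{G}\rtimes_{\widehat\delta}^{#1}G}

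\begin{document}

\title[Katayama duality for $C^*$-operator systems]{The exact range of Katayama duality for $C^*$-operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a duality theorem for arbitrary coactions of a locally compact group $G$ on $C^*$-operator systems and $C^*$-operator bimodules, and we determine the groups for which the Katayama theorem of Amini, Echterhoff and Nikpey holds with no assumption on the coaction. The canonical morphism on the universal double crossed product is always surjective if and only if $G$ is amenable. It always identifies an intermediate completion with the stabilization if and only if $C^*(G)$ has no non-trivial ideal which is invariant under the comultiplication. This is also the exact condition for all full coactions of $G$ on $C^*$-algebras to be non-degenerate. It holds for amenable groups and for residually finite discrete groups, and it passes to closed subgroups, extensions and directed unions of open subgroups. Among finitely generated groups it is complete co-analytic, so that it cannot be replaced by any Borel condition.
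\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of crossed products comes from the fact that the construction can be undone. By the theorems of Imai and Takai \cite{IT} and of Katayama \cite{Kat}, a $C^*$-algebra with an action or a non-degenerate coaction of a locally compact group $G$ is recovered, up to a tensor factor $\K=\K(L^2(G))$, by forming a second crossed product. After crossed products had been constructed for operator algebras by Katsoulis and Ramsey \cite{KR} and for operator systems by Harris and Kim \cite{HK}, Amini, Echterhoff and Nikpey \cite{AEN} carried duality over to $C^*$-operator systems $(A,X)$ and $C^*$-operator bimodules. Their Imai--Takai theorem covers all actions. For a coaction $\delta$ they construct a canonical morphism
$$\Phi:\big(A\dcp{u},\,X\dcp{u}\big)\to(A\otimes\K,\,X\otimes\K),$$
and they show that it is an isomorphism if $G$ is amenable. For general $G$, \cite[Theorem 9.3]{AEN} makes two assertions: that $\Phi$ is surjective, and that it identifies a completion between the universal and the reduced one with $(A\otimes\K,X\otimes\K)$. We refer to the second assertion as \emph{Katayama duality}.

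It turns out that each assertion needs a hypothesis, and the aim of this paper is to find the exact one. There are two separate difficulties. First, $\Phi$ is the restriction of a $*$-homomorphism to a subspace, so its range need not be closed. Second, density of the range amounts to non-degeneracy of the coaction. Non-degeneracy is known to be automatic for amenable groups \cite{Land,Kat} and for \emph{reduced} coactions of discrete groups \cite[Corollaire 7.15]{BS}. But the coactions in \cite{AEN}, and in this paper, are full ones. Kaliszewski and Quigg \cite{KQ} pointed out that for these the problem was unsettled even for discrete groups, although a positive answer is often taken for granted.

After fixing notation in Section \ref{sec-prel}, we prove in Section \ref{sec-dual} a duality theorem which has no hypothesis on $G$ or $\delta$. If $A_0$ and $X_0$ are the essential parts of $A$ and $X$ as modules over the Fourier algebra, then for a suitable intermediate completion
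$$\big(A\dcp{\mu},\,X\dcp{\mu}\big)\cong(A_0\otimes\K,\,X_0\otimes\K).$$
We also compute the reduced double crossed product, and we answer the question of \cite[Remark 8.6]{AEN}: non-degeneracy on $X$ is equivalent to non-degeneracy on the universal $C^*$-hull if the coaction on $A$ is non-degenerate, but not in general.

In Section \ref{sec-ideals} we show that all coactions of $G$ are controlled by a single object, the largest proper ideal $J_G$ of $C^*(G)$ such that $\delta_G(J_G)(1\otimes C^*(G))\subseteq J_G\otimes C^*(G)$. In particular,
$$\text{Katayama duality holds for all coactions of $G$}\iff J_G=0.$$
In Section \ref{sec-perm} we prove that the class of groups with $J_G=0$ is stable under closed subgroups, extensions and directed unions of open subgroups. Hence Katayama duality holds unconditionally for every group built by these operations from amenable groups and residually finite discrete groups, for instance for all discrete linear groups. Surjectivity behaves differently. In Section \ref{sec-onto} we show that
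$$\text{$\Phi$ is surjective for all coactions of $G$}\iff G\text{ is amenable},$$
even if one only admits non-degenerate coactions on unital operator systems. This has no counterpart for $C^*$-algebras.

For weak$^*$-closed operator spaces, related questions are governed by the approximation property of Haagerup and Kraus, by work of Crann and Neufang \cite{CN}, Andreou \cite{And}, and Crann, De Ro and Krajczok \cite{CDK}. One might therefore hope to replace the condition $J_G=0$ by some approximation property of $G$. In Section \ref{sec-T} we show that it defines a complete co-analytic set of finitely generated marked groups. So it is not equivalent to any Borel condition, not even among groups with property (T). A model for this result is the theorem of Wesolek and Williams \cite{WW} that elementary amenability is not Borel. Finally, Section \ref{sec-bimod} transfers our results to $C^*$-operator bimodules and operator spaces.

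\section{Preliminaries}\label{sec-prel}

All tensor products are spatial, ideals of $C^*$-algebras are closed and two-sided, inner products are linear in the second variable, and $[S]$ is the closed linear span of $S$. We write $u:G\to UM(C^*(G))$ for the canonical representation, $1_G$ for the trivial one, and $\lambda,\rho$ for the left and right regular ones. If $M$ is the multiplication representation of $C_0(G)$, then $[M(C_0(G))\rho(C^*(G))]=\K$. The comultiplication is given by $\delta_G(u_s)=u_s\otimes u_s$. By Fell's absorption principle, the tensor product of $\lambda$ with any unitary representation is a multiple of $\lambda$. We identify $C^*(G)^*$ with the Fourier--Stieltjes algebra $B(G)$. The coefficients of $\lambda$ form the Fourier algebra $A(G)$, which is an ideal of $B(G)$.

A \emph{$C^*$-operator system} $(A,X)$ consists of a closed selfadjoint subspace $X\subseteq\B(\Hi)$ and a non-degenerate $C^*$-algebra $A\subseteq X$ with $[AX]=X$. Unital operator systems are the pairs $(\C1,X)$, and $C^*$-algebras are the pairs $(A,A)$. A \emph{representation} is a selfadjoint, completely positive complete contraction $\pi$ on $X$ with $\pi(ax)=\pi(a)\pi(x)$ for $a\in A$, $x\in X$. We regard $X$ as a generating subspace of the universal $C^*$-hull
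$$D:=C_u^*(A,X),$$
to which every representation extends as a $*$-homomorphism \cite[Lemma 4.3]{AEN}. The algebra $A$ contains an approximate unit of $D$.

A \emph{coaction} on a $C^*$-algebra $B$ is an injective non-degenerate $*$-homomorphism $\delta:B\to M(B\otimes C^*(G))$ such that $\delta(B)(1\otimes C^*(G))\subseteq B\otimes C^*(G)$ and $(\delta\otimes\id)\delta=(\id\otimes\delta_G)\delta$. A coaction on $(A,X)$ is an injective non-degenerate generalized morphism $X\to M(X\otimes C^*(G))$ which satisfies the same identity and restricts to a coaction on $A$. By \cite[Remark 8.2 and Proposition 8.4]{AEN} it extends to a coaction on $D$, also denoted by $\delta$, and we have $(\id\otimes1_G)\delta=\id$ and
\begin{equation}\label{eq-coact}
\delta(Z)(1\otimes C^*(G))\subseteq Z\otimes C^*(G)\qquad\text{for }Z\in\{A,X,D\}.
\end{equation}
By Cohen's factorization theorem and \eqref{eq-coact}, each such $Z$ is a unital Banach $B(G)$-module for $\varphi\cdot x=(\id\otimes\varphi)\delta(x)$. We put
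$$Z_0:=[A(G)\cdot Z].$$
We call $\delta$ \emph{non-degenerate on $Z$} if the left hand side of \eqref{eq-coact} spans a dense subspace of the right hand side. Non-degeneracy in the sense of \cite[Definition 8.5]{AEN} is non-degeneracy on $D$.

Let $\Lambda=(\id\otimes\lambda)\delta:D\to M(D\otimes\K)$. The crossed products
$$Z\cp=[\Lambda(Z)(1\otimes M(C_0(G)))]$$
are selfadjoint and carry the dual action $\widehat\delta=\Ad(1\otimes\rho)$, and $D\cp$ is the universal $C^*$-hull of $(A\cp,X\cp)$ \cite[Proposition 8.11 and Corollary 8.17]{AEN}. These facts do not use non-degeneracy of the coaction. Thus $Z\dcp{u}$ and $Z\dcp{r}$ are the closures of $C_c(G,Z\cp)$ in the full and the reduced crossed product of the $C^*$-algebra $D\cp$ \cite[Definition 6.1 and Remark 7.3]{AEN}. Let
$$\Phi:D\dcp{u}\to M(D\otimes\K)$$
be the integrated form of the inclusion of $D\cp$ and of $1\otimes\rho$. We write $\Phi_Z$ for its restriction to $Z\dcp{u}$, and $Z\dcp{\mu}$ for the completion of $C_c(G,Z\cp)$ in the matrix norms pulled back through $\Phi$. This is the only completion on which $\Phi$ can be completely isometric.

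\begin{definition}
We say that \emph{Katayama duality holds} for $\delta$ if $\Phi$ induces an isomorphism of $(A\dcp{\mu},X\dcp{\mu})$ onto $(A\otimes\K,X\otimes\K)$.
\end{definition}

\section{Duality for arbitrary coactions}\label{sec-dual}

In this section $\delta$ is any coaction of $G$ on $(A,X)$. For $C^*$-algebras the first lemma is well known (see \cite{Kat,Q}), and the usual argument works for subspaces as well.

\begin{lemma}\label{lem-nondeg}
Let $Z\in\{A,X,D\}$. Then $\delta$ is non-degenerate on $Z$ if and only if $Z_0=Z$.
\end{lemma}
\begin{proof}
If $\delta$ is non-degenerate on $Z$, slicing with elements of $A(G)$ gives $Z_0=Z$. Conversely, let $f,\psi\in A(G)\cap C_c(G)$, $x\in Z$ and $z\in C^*(G)$, and write $f_s(t)=f(ts)$. The map $s\mapsto f_s\psi\in A(G)$ is continuous with compact support, so
$$y:=\int_G\delta\big((f_s\psi)\cdot x\big)(1\otimes u_sz)\,ds\in[\delta(Z)(1\otimes C^*(G))].$$
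For $\varphi\in B(G)$ put $\varphi'(t)=\varphi(u_tz)$. Left invariance of Haar measure gives
$$(\id\otimes\varphi)(y)=\Big(\int_G(\varphi'f)_s\psi\,ds\Big)\cdot x=\varphi(u(f)z)\,\psi\cdot x.$$
Hence $y=\psi\cdot x\otimes u(f)z$, and these elements span a dense subspace of $Z_0\otimes C^*(G)$.
\end{proof}

The next theorem extends the picture which is known for non-degenerate coactions on $C^*$-algebras \cite{Nilsen,EKQ}.

\begin{theorem}\label{thm-duality}
Let $\delta$ be a coaction of $G$ on $(A,X)$.
\begin{enumerate}
\item $(A_0,X_0)$ is a $C^*$-operator system, and $D_0$ is the $C^*$-subalgebra of $D$ generated by $X_0$.
\item The $\mu$-norms lie between the reduced and the universal norms, and $\Phi$ induces an isomorphism
$$\big(A\dcp{\mu},X\dcp{\mu}\big)\cong(A_0\otimes\K,X_0\otimes\K).$$
\item There is an isomorphism
$$\big(A\dcp{r},X\dcp{r}\big)\cong\big([\Lambda(A_0)]\otimes\K,[\Lambda(X_0)]\otimes\K\big).$$
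\end{enumerate}
\end{theorem}
\begin{proof}
The closure of the range of $\Phi_Z$ is
$$R(Z):=[(Z\cp)(1\otimes\rho(C^*(G)))]=[\Lambda(Z)(1\otimes\K)].$$
It is selfadjoint, because $C_c(G,Z\cp)$ is. Taking adjoints in the identity $R(Z)=[R(Z)(1\otimes\K)]$ gives
\begin{equation}\label{eq-two}
R(Z)=[(1\otimes\K)R(Z)]=[(1\otimes\K)\Lambda(Z)(1\otimes\K)].
\end{equation}
For rank-one operators we have
$$(1\otimes|\xi\rangle\langle\eta|)\Lambda(x)(1\otimes|\xi'\rangle\langle\eta'|)=\varphi\cdot x\otimes|\xi\rangle\langle\eta'|,\qquad\varphi(t)=\langle\eta,\lambda_t\xi'\rangle.$$
Therefore $R(Z)=Z_0\otimes\K$. By \eqref{eq-two} and induction,
$$[R(Z_1)\cdots R(Z_n)]=[\Lambda(Z_1\cdots Z_n)(1\otimes\K)]\qquad\text{for }Z_i\in\{A,X\}.$$
It follows that $[A_0A_0]=A_0$, that $[A_0X_0]=X_0$, and, since $X$ generates $D$, that $D_0$ is the closed span of all products of elements of $X_0$. Represent $D$ faithfully and non-degenerately on $\Hi$. Then $\Lambda(A)$, hence $R(A)$, hence $A_0$ acts non-degenerately. This proves (1) and the isomorphism in (2).

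Let $W$ be the unitary on $L^2(G\times G)$ given by $W\xi(s,t)=\xi(s,s^{-1}t)$. It commutes with $M(C_0(G))\otimes1$ and satisfies
$$W^*(\lambda_s\otimes\lambda_s)W=\lambda_s\otimes1,\qquad W^*(\rho_s\otimes1)W=\rho_s\otimes\lambda_s.$$
Using leg notation, define a non-degenerate representation of $D\otimes\K$ on $\Hi\otimes L^2(G)\otimes L^2(G)$ by
\begin{equation}\label{eq-Theta}
\Theta(d\otimes k)=W_{23}^*\,\Lambda(d)_{13}\,k_2\,W_{23}.
\end{equation}
The coaction identity and the above relations show that $\Theta(y)=y\otimes1$ for $y\in D\cp$ and that $\Theta(1\otimes\rho_s)=1\otimes\rho_s\otimes\lambda_s$. By Fell absorption for covariant representations, $\Theta\circ\Phi$ is unitarily equivalent to the regular representation induced from a faithful representation of $D\cp$. So the $\mu$-norms dominate the reduced norms. Moreover $Z\dcp{r}$ is the closure of $\Theta(Z_0\otimes\K)$, which is unitarily equivalent to $[\Lambda(Z_0)]\otimes\K$.
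\end{proof}

\begin{theorem}\label{thm-equiv}
If $\delta$ is non-degenerate on $X$, then it is non-degenerate on $D$. Moreover, the following are equivalent:
\begin{enumerate}
\item Katayama duality holds for $\delta$.
\item $A_0=A$ and $X_0=X$.
\item $\delta$ is non-degenerate on $A$ and on $X$.
\item $\delta$ is non-degenerate on $A$ and on $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem-nondeg} and Theorem \ref{thm-duality}, it only remains to show that $A_0=A$ and $D_0=D$ imply $X_0=X$. Let $f\in D^*$ vanish on $X_0$, and write $f=\langle\eta,\sigma(\cdot)\xi\rangle$ with a non-degenerate representation $\sigma$ of $D$. Let $p$ and $q$ be the projections onto $[\sigma(A)\xi]$ and $[\sigma(A)\eta]$. They commute with $\sigma(A)$, and $p\xi=\xi$, $q\eta=\eta$. Since $A=A_0$, the space $X_0$ is an $A$-bimodule containing $A$. Hence $q\sigma(X_0)p=0$ and $qp=0$.

The compression $\pi(x)=(p+q)\sigma(x)(p+q)$ is a representation of $(A,X)$, so it extends to a $*$-homomorphism $\tilde\pi$ on $D$. As $X_0$ is selfadjoint, $p$ commutes with $\pi(X_0)$. But $X_0$ generates $D_0=D$, so $p$ commutes with $\tilde\pi(D)$. Thus $f(x)=\langle\eta,q\pi(x)p\xi\rangle=0$ for all $x\in X$, and the Hahn--Banach theorem gives $X_0=X$.
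\end{proof}

In particular, for unital operator systems the two notions of non-degeneracy in \cite[Remark 8.6]{AEN} agree. Example \ref{ex-hull} will show that they differ for general $C^*$-operator systems.

\section{Invariant ideals in $C^*(G)$}\label{sec-ideals}

We now ask for which groups the conditions of Theorem \ref{thm-equiv} are automatic.

\begin{definition}
A closed subspace $Y\subseteq M(C^*(G))$ is \emph{invariant} if
$$\delta_G(Y)(1\otimes C^*(G))\subseteq Y\otimes C^*(G).$$
\end{definition}

No density is required here. For ideals, this notion lies between the weak and the strong invariance discussed in \cite{GJKQ}.

\begin{lemma}\label{lem-ideals}
Write $C=C^*(G)$.
\begin{enumerate}
\item If $Y$ is invariant, then so is the ideal $[CYC]$ of $C$.
\item Let $J$ be an invariant ideal of $C$. If $1_G(J)=0$, then $J=0$. If $J\ne C$, then $J\subseteq\ker\lambda$.
\item There is a largest proper invariant ideal $J_G$ of $C$.
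\end{enumerate}
\end{lemma}
\begin{proof}
Put $I=[CYC]$. For $a,b,z\in C$ and $y\in Y$ we have
$$\delta_G(ayb)(1\otimes z)\in\delta_G(a)\delta_G(y)(C\otimes C)\subseteq\delta_G(a)([YC]\otimes C)\subseteq I\otimes C,$$
because $[YC]\subseteq I$ and $I\otimes C$ is an ideal of $M(C\otimes C)$. This is (1). The first part of (2) follows from $(1_G\otimes\id)(\delta_G(x)(1\otimes z))=xz$. If $J\ne C$, choose an irreducible representation $\pi$ which vanishes on $J$. Then $(\pi\otimes\lambda)\delta_G$ vanishes on $J$ and is a multiple of $\lambda$. Finally, the closed sum of all proper invariant ideals is invariant and lies in $\ker\lambda$, which gives (3).
\end{proof}

\begin{example}\label{ex-unit}
Consider the unital $C^*$-algebra $J_G^1=\C1+J_G\subseteq M(C^*(G))$. It is invariant, so $\delta_G(J_G^1)$ consists of multipliers of $J_G^1\otimes C^*(G)$, and $\delta_G$ restricts to a coaction on $J_G^1$. This is also a coaction on the operator system $(\C1,J_G^1)$. For $x\in J_G$, $\psi\in A(G)$ and $\varphi\in B(G)$ we have $\varphi(\psi\cdot x)=(\varphi\psi)(x)=0$, since $\varphi\psi\in A(G)$ and $\lambda(x)=0$. Hence $(J_G^1)_0=\C1$.
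\end{example}

The next theorem says that no coaction is more degenerate than this one.

\begin{theorem}\label{thm-ideal}
Let $\varphi\in B(G)$. Then $\varphi\cdot X\subseteq X_0$ for every coaction of $G$ on a $C^*$-operator system $(A,X)$ if and only if $\varphi(J_G)=0$.
\end{theorem}
\begin{proof}
Suppose that the inclusion holds in Example \ref{ex-unit}. For $x\in J_G$ we then get $\varphi\cdot x\in J_G\cap\C1=0$, and therefore $\varphi(x)=1_G(\varphi\cdot x)=0$.

Conversely, suppose that $\varphi(J_G)=0$. Let $\delta$ be a coaction on $(A,X)$, and let $f\in D^*$ vanish on $X_0$. The map
$$P=(f\otimes\id)\circ\delta:X\to M(C^*(G))$$
is completely bounded, and $\psi(P(x))=f(\psi\cdot x)$ for $\psi\in B(G)$. Taking $\psi\in A(G)$ shows that $\lambda(P(X))=0$. For $x\in X$ and $z\in C^*(G)$ we have
$$\delta_G(P(x))(1\otimes z)=(P\otimes\id)\big(\delta(x)(1\otimes z)\big).$$
Indeed, a product functional $\psi\otimes\psi'$ takes the value $f((\psi\psi'')\cdot x)$ on both sides, where $\psi''=\psi'(\,\cdot\,z)$. By \eqref{eq-coact} the space $[P(X)]$ is therefore invariant. The ideal of $C^*(G)$ which it generates is invariant and contained in $\ker\lambda$, hence contained in $J_G$. If $(e_i)$ is an approximate unit of $C^*(G)$, it follows that
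$$f(\varphi\cdot x)=\varphi(P(x))=\lim_i\varphi(e_iP(x)e_i)=0.$$
Since $f$ was arbitrary, $\varphi\cdot x\in X_0$.
\end{proof}

\begin{corollary}\label{cor-main}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item Katayama duality holds for all coactions of $G$ on $C^*$-operator systems.
\item Katayama duality holds for all coactions of $G$ on unital operator systems.
\item Every coaction of $G$ on a $C^*$-algebra is non-degenerate.
\item $J_G=0$, that is, $0$ and $C^*(G)$ are the only invariant ideals of $C^*(G)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $J_G=0$, apply Theorem \ref{thm-ideal} with $\varphi=1_G$ to $(A,X)$ and to $(A,A)$, and use Theorem \ref{thm-equiv}. If $J_G\neq0$, then Example \ref{ex-unit} violates (1), (2) and (3).
\end{proof}

\begin{definition}
We call $G$ a \emph{Katayama group} if $J_G=0$.
\end{definition}

\begin{remark}
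It is asked in \cite{KQ} whether a coaction must be non-degenerate if its normalization, the induced coaction on the image of $\Lambda$, is non-degenerate. In Example \ref{ex-unit} we have $\Lambda(J_G)=0$ by Fell absorption, so the normalization is the trivial coaction on $\C$. Hence the answer is positive precisely for the Katayama groups.
\end{remark}

Recall that a discrete group $G$ has Kirchberg's \emph{factorization property} if the characteristic function of the diagonal in $G\times G$ defines a state on $C^*(G)\otimes C^*(G)$. All residually finite groups have this property (see \cite{Kir,Wie}).

\begin{proposition}\label{prop-examples}
Amenable locally compact groups and discrete groups with the factorization property are Katayama groups. If $C^*(G)$ is exact, for instance if $G$ is of type I, then $J_G=\ker\lambda$, so that $G$ is a Katayama group only if it is amenable.
\end{proposition}
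\begin{proof}
If $G$ is amenable, then $\ker\lambda=0$. Suppose that $G$ is discrete with the factorization property, and let $\omega$ be the above state. Then $\omega(\,\cdot\otimes1)$ is the canonical trace, so $\omega$ vanishes on $\ker\lambda\otimes C^*(G)$ by the Cauchy--Schwarz inequality. Since $\omega\circ\delta_G=1_G$, we get $1_G(J_G)=0$ and hence $J_G=0$.

For any $G$, Fell absorption shows that $\lambda\otimes\id$ vanishes on the set $\delta_G(\ker\lambda)(1\otimes C^*(G))$. If $C^*(G)$ is exact, the kernel of $\lambda\otimes\id$ is $\ker\lambda\otimes C^*(G)$, so $\ker\lambda$ is invariant.
\end{proof}

\section{Subgroups and extensions}\label{sec-perm}

For a closed subgroup $N$ of $G$ let $i:C^*(N)\to M(C^*(G))$ be the canonical non-degenerate $*$-homomorphism, and let $\lambda_{G/N}=\Ind_N^G1_N$. The main step towards the permanence properties is to move invariant ideals from $G$ to $N$.

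\begin{lemma}\label{lem-induce}
Let $N$ be a closed subgroup of $G$ which is open or normal. If $N$ is a Katayama group, then $\lambda_{G/N}(J_G)=0$.
\end{lemma}
\begin{proof}
Write $C=C^*(G)$. The modular functions of $G$ and $N$ agree on $N$. So Rieffel's Hilbert $C^*(N)$-module $\E$, which implements induction from $N$ to $G$ \cite{Rieffel}, is the completion of $C_c(G)$ for the inner product
$$\langle\xi,\eta\rangle(n)=\int_G\overline{\xi(s)}\eta(sn)\,ds,$$
and $C$ acts on it non-degenerately through left translation. Consider the ideal $I=[\langle\E,J_G\E\rangle]$ of $C^*(N)$. A representation $\sigma$ of $N$ vanishes on $I$ if and only if $\Ind_N^G\sigma$ vanishes on $J_G$. Since $\Ind_N^G\lambda_N=\lambda_G$, the ideal $I$ is proper. We shall show that it is invariant. Then $I=0$, and the case $\sigma=1_N$ gives the lemma.

The external tensor product $\E\otimes C$ is a Hilbert $C^*(N)\otimes C$-module on which $M(C\otimes C)$ acts. It contains $C_c(G,C)$, with
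$$\langle F,F'\rangle(n)=\int_GF(s)^*F'(sn)\,ds,\qquad(\delta_G(u_t)F)(s)=u_tF(t^{-1}s).$$
For $\xi\in C_c(G)$ and $z\in C$ put $\xi_z(s)=\xi(s)u_sz$. Then $\delta_G(u_t)\eta_w=(u_t\eta)_w$ and $\langle\xi_z,\eta_w\rangle(n)=\langle\xi,\eta\rangle(n)\,z^*u_nw$. By integration and continuity,
$$(1\otimes z^*)\,(\id\otimes i)\big(\delta_N(\langle\xi,x\eta\rangle)\big)\,(1\otimes w)=\langle\xi_z,\delta_G(x)\eta_w\rangle\qquad(x\in C).$$
If $x\in J_G$, then invariance of $J_G$ shows that $\delta_G(x)$ maps $\E\otimes C$ into $[J_G\E]\otimes C$, so the right hand side lies in $I\otimes C$.

Now fix $b\in I$ and $b'\in C^*(N)$, and let $y=\delta_N(b)(1\otimes b')\in C^*(N)\otimes C^*(N)$. Taking $w=i(b')z$ above, we obtain
\begin{equation}\label{eq-inflated}
(1\otimes z^*)(\id\otimes i)(y)(1\otimes z)\in I\otimes C\qquad(z\in C).
\end{equation}
For $\zeta\in\E$ define a completely positive map on $C^*(N)$ by $\theta_\zeta(c)=\langle\zeta,i(c)\zeta\rangle$. Factor $\zeta=z\xi$ with $z\in C$ and $\xi\in\E$, and apply the completely positive map $\langle\xi,\cdot\,\xi\rangle:C\to C^*(N)$ to the second leg of \eqref{eq-inflated}. This gives
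\begin{equation}\label{eq-theta}
(\id\otimes\theta_\zeta)(y)\in I\otimes C^*(N)\qquad(\zeta\in\E).
\end{equation}

The normalizer of $N$ is open. For each compact neighbourhood $U$ of $e$ inside it, choose $0\le\zeta_U\in C_c(G)$ with support in $U$ and $\int_N\langle\zeta_U,\zeta_U\rangle(n)\,dn=1$. Then $\theta_{\zeta_U}$ is completely contractive. For $m\in N$ the function
$$k_{U,m}(n):=\langle\zeta_U,u_m\zeta_U\rangle(n)=\int_U\zeta_U(s)\,\zeta_U\big(s(s^{-1}m^{-1}s)n\big)\,ds$$
is non-negative and supported in $N\cap U^{-1}mU$. Its integral over $N$ is $1$, because $s^{-1}m^{-1}s\in N$ for $s\in U$. Hence, for $d\in C^*(N)$, we have $k_{U,m}d\to u_md$ as $U$ shrinks to $e$, uniformly for $m$ in compact sets. It follows that $\theta_{\zeta_U}(c)d\to cd$, first for $c\in C_c(N)$ and then for all $c\in C^*(N)$. Together with \eqref{eq-theta} this gives
$$y(1\otimes d)=\lim_U\,(\id\otimes\theta_{\zeta_U})(y)(1\otimes d)\in I\otimes C^*(N).$$
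Letting $d$ run through an approximate unit, we get $y\in I\otimes C^*(N)$.
\end{proof}

\begin{theorem}\label{thm-perm}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is a Katayama group, then so is every closed subgroup.
\item If $N$ is a closed normal subgroup such that $N$ and $G/N$ are Katayama groups, then $G$ is a Katayama group.
\item If $1_G$ is weakly contained in $\bigoplus_j\lambda_{G/N_j}$ for some family of open Katayama subgroups $N_j$, then $G$ is a Katayama group. This applies if $G$ is the directed union of the $N_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N$ be a closed subgroup. For $x\in J_N$, $c\in C^*(N)$ and $z\in C^*(G)$ we have
$$\delta_G(i(x))(1\otimes i(c)z)=(i\otimes i)\big(\delta_N(x)(1\otimes c)\big)(1\otimes z),$$
so $i(J_N)$ is invariant. It is annihilated by $\lambda_G$, since $\lambda_G|_N$ is weakly contained in $\lambda_N$. By Lemma \ref{lem-ideals}, the ideal it generates lies in $J_G=0$. Hence $i(J_N)=0$, so $1_N(J_N)=1_G(i(J_N))=0$ and $J_N=0$.

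(2) The quotient map $q:C^*(G)\to C^*(G/N)$ intertwines the comultiplications, so $q(J_G)$ is an invariant ideal. It is proper by Lemma \ref{lem-induce}, hence zero. Thus $1_G(J_G)=0$ and $J_G=0$.

(3) Lemma \ref{lem-induce} gives $1_G(J_G)=0$. In the case of a directed union, the characteristic functions of the $N_j$ are positive definite functions associated with $\lambda_{G/N_j}$, and they converge to $1$ uniformly on compact sets.
\end{proof}

\begin{corollary}
Katayama duality holds for every coaction of every group which can be obtained from amenable locally compact groups and discrete groups with the factorization property by passing to closed subgroups, extensions and directed unions of open subgroups.
\end{corollary}

\begin{remark}
By Malcev's theorem, finitely generated linear groups are residually finite, so the corollary covers all linear groups with the discrete topology. Some restriction on $N$ is needed in Lemma \ref{lem-induce}. The lattice $N=\operatorname{SL}_2(\mathbb Z)$ in $G=\operatorname{SL}_2(\mathbb R)$ is a Katayama group and $\lambda_{G/N}$ contains $1_G$, but $J_G\neq0$ by Proposition \ref{prop-examples}.
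\end{remark}

\section{Surjectivity and amenability}\label{sec-onto}

So far we have only looked at the closure of the range of $\Phi$. We now turn to the range itself. The implication (1)$\Rightarrow$(2) below is \cite[Corollary 9.4]{AEN}.

\begin{theorem}\label{thm-onto}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is amenable.
\item For every coaction of $G$ on a $C^*$-operator system $(A,X)$, the pair $(\Phi_A,\Phi_X)$ is an isomorphism onto $(A\otimes\K,X\otimes\K)$.
\item $\Phi_X$ maps onto $X\otimes\K$ for every coaction of $G$ on a separable unital operator system $X$ such that $X_0=X$ and $\Lambda|_X$ is completely isometric.
\item For every action $\alpha$ of $G$ on a $C^*$-operator system $(B,Y)$, the canonical map $Y\rtimes_\alpha^uG\to Y\rtimes_\alpha^rG$ has closed range.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is amenable, full and reduced crossed products coincide and $J_G=0$. So (1) implies (4), and it implies (2) by Theorem \ref{thm-duality} and Corollary \ref{cor-main}. Clearly (2) implies (3). In the situation of (3), $\Phi_X$ has dense range, the map $\Theta$ of \eqref{eq-Theta} is isometric on $X\otimes\K$, and $\Theta\circ\Phi_X$ is the map in (4) for the dual action on $Y=X\cp$. So (4) implies (3) as well.

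Suppose now that $G$ is not amenable. There is a finite symmetric set $S\subseteq G$ containing $e$ such that
$$h=\frac1{|S|}\sum_{t\in S}\lambda_t\quad\text{satisfies}\quad\|h\|<1.$$
Otherwise uniform convexity would give almost invariant unit vectors $\xi\in L^2(G)$ for every finite subset of $G$, and a weak$^*$ limit of the functions $|\xi|^2$ would be an invariant mean on $L^\infty(G)$. Let $e_1,e_2,\dots$ be the coordinate projections on $\ell^2$, and put
$$X=\big[\,1,\ e_n\otimes\lambda_t:\ n\geq1,\ t\in S^n\,\big]\subseteq\B(\ell^2\otimes L^2(G)).$$
This is a separable unital operator system. The unitary $w\in M(\K\otimes C^*(G))$ given by multiplication with the function $s\mapsto u_s$ satisfies $w(\lambda_t\otimes1)w^*=\lambda_t\otimes u_t$. Hence $\delta(x)=w_{23}(x\otimes1)w_{23}^*$ defines a coaction on $X$ with
$$\delta(1)=1\otimes1,\qquad\delta(e_n\otimes\lambda_t)=e_n\otimes\lambda_t\otimes u_t.$$
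Since $\varphi\cdot1=\varphi(e)1$ and $\varphi\cdot(e_n\otimes\lambda_t)=\varphi(t)\,e_n\otimes\lambda_t$, we have $X_0=X$. Moreover $\Lambda|_X$ is a unitary conjugate of $x\mapsto x\otimes1$, so it is completely isometric.

Let $\pi_n:X\to\B(L^2(G))$ be the compression to the $n$th summand, and let $\tilde\pi_n$ be its extension to $D$. The relation for $w$ says that $(\pi_n,M)$ is a covariant representation. So it integrates to a representation $\tilde\pi_n\rtimes M$ of $D\cp$, which sends $\Lambda(d)(1\otimes M(f))$ to $\tilde\pi_n(d)M(f)$ \cite[Propositions 8.12 and 8.16]{AEN}. Since $\tilde\pi_n(D)$ commutes with $\rho(G)$, the pair $(\tilde\pi_n\rtimes M,\rho)$ is covariant for $\widehat\delta$. Let $\Pi_n$ be its integrated form.

The operators $\lambda_t$, $t\in S^n$, form a basis of the finite-dimensional space $\pi_n(X)$. Composing $\pi_n$ with the functional $\lambda_t\mapsto1$, we obtain a bounded functional $\varepsilon_n$ on $X$. We claim that
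\begin{equation}\label{eq-Pi}
\Pi_n(y)=(\varepsilon_n\otimes\id)(\Phi_X(y))\qquad\text{for all }y\in X\dcp{u}.
\end{equation}
Both sides are bounded in $y$. So it suffices to take $y(s)=g(s)\Lambda(x)(1\otimes M(f))$ with $f,g\in C_c(G)$, where $x$ is one of the spanning elements of $X$, say with $\delta(x)=x\otimes u_t$. Then $\pi_n(x)=\varepsilon_n(x)\lambda_t$ and
$$\Pi_n(y)=\pi_n(x)M(f)\rho(g),\qquad\Phi_X(y)=x\otimes\lambda_tM(f)\rho(g),$$
which proves \eqref{eq-Pi}.

Since $\|h\|<1$, the series $x=\sum_{n\ge1}n\,e_n\otimes h^n$ converges in $X$, and $\varepsilon_n(x)=n$. Let $k\in\K$ have norm one. If $x\otimes k=\Phi_X(y)$ for some $y$, then \eqref{eq-Pi} gives $n=\|\Pi_n(y)\|\le\|y\|$ for all $n$. This is impossible, so (3) fails.
\end{proof}

\section{Groups with property (T)}\label{sec-T}

In this section all groups are discrete. If $H\subseteq G$ is a subgroup with property (T), we write $p_H\in C^*(H)\subseteq C^*(G)$ for its Kazhdan projection. In every unitary representation it acts as the projection onto the $H$-invariant vectors. In particular $1_G(p_H)=1$, and $\lambda(p_H)=0$ if $H$ is infinite. The first part of the next lemma rests on a standard fact about invariant vectors in tensor products. The same computation was used by Han \cite{Han} for a problem on characters of compact quantum groups.

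\begin{lemma}\label{lem-chain}
Let $H_0\supseteq H_1\supseteq\cdots$ be infinite subgroups of $G$ with property (T), such that every finite-dimensional unitary representation of $H_j$ is trivial on $H_{j+1}$. Then $\delta_G(p_{H_j})\le p_{H_{j+1}}\otimes p_{H_{j+1}}$ for all $j$, and $G$ is not a Katayama group.
\end{lemma}
\begin{proof}
Represent $C^*(G)$ faithfully on $\Hi$, and let $\zeta\in\Hi\otimes\Hi$ be invariant under the diagonal action of $H_j$. The two partial traces of $|\zeta\rangle\langle\zeta|$ are compact operators which commute with $H_j$. Their eigenspaces for non-zero eigenvalues are finite-dimensional representations of $H_j$, so they are fixed pointwise by $H_{j+1}$. Hence $(p_{H_{j+1}}\otimes p_{H_{j+1}})\zeta=\zeta$, which proves the inequality.

Let $J$ be the ideal generated by all $p_{H_j}$, so that $0\ne J\subseteq\ker\lambda$. The ideal $\delta_G^{-1}(J\otimes C^*(G))$ contains every $p_{H_j}$. Therefore $J$ is invariant.
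\end{proof}

\begin{example}\label{ex-hull}
Let $H$ be an infinite simple group with property (T) \cite{CR}. It is finitely generated, so by Malcev's theorem all its finite-dimensional representations are trivial. The constant sequence in Lemma \ref{lem-chain} shows that $H$ is not a Katayama group and that $\delta_H(p_H)=p_H\otimes p_H$, the inequality $\geq$ being obvious.

Let $G=H\times H$, let $C_1,C_2\subseteq C^*(G)$ be the two copies of $C^*(H)$, and let $p_j\in C_j$ be the Kazhdan projections. Then
$$A=[1,p_1,p_2,p_1p_2],\qquad X=[C_1+C_2+p_2C_1+p_1C_2]$$
is a unital $C^*$-operator system on which $\delta_G$ restricts to a coaction. Since $A(G)\cdot\ker\lambda=0$, we have $X_0=[C_1+C_2]$. This space contains $p_1$ and $p_2$, and the embedding of $X$ in $D$ preserves products with elements of $A$. So $X_0$ generates $D$, and the coaction is non-degenerate on $D$ by Theorem \ref{thm-duality}. But if $\tau$ is the canonical trace of $H$, then $(1_H-\tau)\otimes(1_H-\tau)$ vanishes on $X_0$ and takes the value $1$ at $p_1p_2$. Thus the coaction is degenerate on $X$.
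\end{example}

Let $\mathcal G_k$ be the space of $k$-marked groups, that is, the compact space of normal subgroups $N$ of the free group $F_k$, with $N$ standing for $F_k/N$. A subset of a Polish space is \emph{complete co-analytic} if it is co-analytic and every co-analytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel. The rest of this section is devoted to the proof of

\begin{theorem}\label{thm-complex}
For $k\ge24$, the Katayama groups form a complete co-analytic subset of $\mathcal G_k$. Moreover, no Borel subset of $\mathcal G_k$ contains all Katayama groups with property (T) and no other group with property (T).
\end{theorem}

A \emph{tree} is a possibly empty set $T$ of finite words over $\N=\{0,1,\dots\}$ which is closed under initial segments. The trees form a compact metrizable space, in which those without an infinite branch form a complete co-analytic set \cite[Theorem 27.1]{Kechris}. For $i\in\N$ we write $T_i=\{v:iv\in T\}$. We shall attach a ring with three generators to every tree. The device of storing countably many elements in one sparse infinite matrix is familiar from embedding theorems for groups and algebras, see for instance \cite{AAJZ}.

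Let $\Omega$ be the set of sequences in $\N$ which are eventually zero, and let $\mathcal R$ be the endomorphism ring of the $\F_2$-vector space with basis $\Omega$. Write $n\omega$ for the sequence obtained by putting $n$ in front of $\omega$, and extend this notation linearly in $\omega$. For $r\in\mathcal R$ let $e_{m,n}(r)\in\mathcal R$ send $n\omega$ to $m(r\omega)$ and annihilate $n'\omega$ for $n'\ne n$. These elements multiply like matrices with a single entry $r$ in position $(m,n)$. Put
$$s=\sum_ne_{n+1,n}(1),\qquad t=\sum_ne_{n,n+1}(1),$$
so that $ts=1$ and $e_{m,n}(1)=s^m(1-st)t^n$. Define $d_\emptyset=0$ and, for $T\neq\emptyset$,
\begin{equation}\label{eq-d}
\begin{gathered}
d_T=\sum_{n\ge0}e_{2\cdot4^n,\,4^n}(r_n),\qquad\text{where}\\
r_{3i}=e_{i,i}(s),\quad r_{3i+1}=e_{i,i}(t),\quad r_{3i+2}=e_{i,i}(d_{T_i}).
\end{gathered}
\end{equation}
This defines $d_T\omega$ for all $T$ at once, by recursion on the number of non-zero entries of $\omega$. Indeed, $d_T\omega=0$ unless the first entry of $\omega$ is a power of $4$, and in that case \eqref{eq-d} refers at most to one vector $d_{T_i}\omega'$, where $\omega'$ is $\omega$ with its first two entries removed. The same recursion shows that $T\mapsto d_T\omega$ is locally constant for each $\omega$.

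Let $R_T\subseteq\mathcal R$ be the ring generated by $s$, $t$ and $d_T$, and let
$$G_T=\EL_3(R_T)$$
be the group generated by the elementary matrices $E_{ab}(r)$, $r\in R_T$, $1\le a\ne b\le3$. It is infinite. It has property (T) by the theorem of Ershov and Jaikin-Zapirain \cite[Theorem 1.1]{EJ}, which asserts this for $\EL_n(R)$ whenever $n\ge3$ and $R$ is a finitely generated unital ring. Because of the relations
\begin{equation}\label{eq-St}
\begin{gathered}
E_{ab}(r)E_{ab}(r')=E_{ab}(r+r'),\\
E_{ab}(r)E_{bc}(r')E_{ab}(r)^{-1}E_{bc}(r')^{-1}=E_{ac}(rr')
\end{gathered}
\end{equation}
for distinct $a,b,c$, it is generated by the $24$ matrices $E_{ab}(r)$ with $r\in\{1,s,t,d_T\}$.

\begin{proposition}\label{prop-trees}
$G_T$ is a Katayama group if and only if $T$ has no infinite branch.
\end{proposition}
\begin{proof}
We first describe $R_T$. Put $Q_\emptyset=\F_2$, and for $T\ne\emptyset$ let
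$$Q_T=\F_21+\sum_ie_{i,i}(R_{T_i})$$
be the unital ring generated by the $r_n$. It is an increasing union of unital subrings isomorphic to $\F_2\times R_{T_0}\times\dots\times R_{T_n}$. Let $I_T$ consist of all finite sums of elements $e_{m,n}(r)$ with $r\in Q_T$. Since
$$e_{0,0}(r_n)=e_{0,2\cdot4^n}(1)\,d_T\,e_{4^n,0}(1),$$
we have $I_T\subseteq R_T$. The generators of $R_T$ are matrices over $Q_T$ with at most one non-zero entry in each row and column. So $I_T$ is an ideal of $R_T$, and it is generated as an ideal by $e_{0,0}(1)=1-st$.

For each integer $j$ the equation $4^m-2\cdot4^n=j$ has only finitely many solutions, because two distinct powers of $2$ differ by at least half the larger one. Hence $d_Ts^jd_T$ and $d_Tt^jd_T$ lie in $I_T$ for all $j\ge0$. In $R_T/I_T$ the elements $s$ and $t$ are mutually inverse. It follows that the image of $d_T$ generates an ideal of square zero, and that the quotient by this ideal is a quotient of $\F_2[s,s^{-1}]$, hence a residually finite ring. Thus $\GL_m(R_T/I_T)$ has an abelian normal subgroup with residually finite quotient, and it is a Katayama group for every $m$.

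Suppose now that $\GL_m(R_T)$ is not a Katayama group for some $m$. The kernel of $\GL_m(R_T)\to\GL_m(R_T/I_T)$ is the increasing union of copies of $\GL_{mn}(Q_T)$, $n\geq1$. By Theorem \ref{thm-perm}, one of these is not a Katayama group. Hence $T\ne\emptyset$. By the description of $Q_T$ and Theorem \ref{thm-perm} again, some $\GL_{mn}(R_{T_i})$ is not a Katayama group. Repeating the argument with $T_i$, and so on, we find an infinite branch of $T$. So if $T$ has no infinite branch, then $\GL_3(R_T)$ and its subgroup $G_T$ are Katayama groups.

For the converse, let $q$ be a homomorphism from $G_T$ to a finite group. By \eqref{eq-St}, the set $L=\{r\in R_T:q(E_{ab}(r))=1\}$ does not depend on $(a,b)$ and is a two-sided ideal of finite index. In the finite ring $R_T/L$ the relation $ts=1$ forces $st=1$, so $I_T\subseteq L$. By Malcev's theorem, every finite-dimensional unitary representation of $G_T$ is therefore trivial on all $E_{ab}(I_T)$.

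If $T\ne\emptyset$, then $\iota(r)=e_{0,0}(e_{i,i}(r))$ is a non-unital embedding of $R_{T_i}$ into $I_T$. Applying it entrywise, we get an embedding $g\mapsto1+\iota(g-1)$ of $G_{T_i}$ into $G_T$ which sends $E_{ab}(r)$ to $E_{ab}(\iota(r))$. All finite-dimensional unitary representations of $G_T$ are trivial on its image. Following an infinite branch of $T$ thus yields a sequence of subgroups as in Lemma \ref{lem-chain}, and $G_T$ is not a Katayama group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complex}]
Mark $G_T$ by the $24$ generators above, followed by $k-24$ copies of the identity. For a non-commutative polynomial $P$ and $\omega\in\Omega$, the map $T\mapsto P(s,t,d_T)\omega$ is locally constant. So the set of trees for which a given word is trivial in $G_T$ is closed, and $T\mapsto G_T$ is a Borel map into $\mathcal G_k$. In view of Proposition \ref{prop-trees}, it remains to show that the groups with $J_G\ne0$ form an analytic set.

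Let $C=C^*(F_k)$, and fix a countable dense subset $\mathcal D$ of $C\otimes C$. For $N\in\mathcal G_k$ and $G=F_k/N$, let $q_N:C\to C^*(G)$ be the quotient map, let $\tau_N$ be the pull-back of the canonical trace, and put $\|x\|_N=\|(q_N\otimes q_N)(x)\|$ for $x\in C\otimes C$. We claim that $J_G\ne0$ if and only if there is $a\in C$ with
\begin{equation}\label{eq-witness}
1_{F_k}(a)=1,\qquad\tau_N(a^*a)=0,\qquad\inf\Big\|\delta_{F_k}(a)-\sum_jb_j(a\otimes1)c_j\Big\|_N=0,
\end{equation}
where the infimum is over all finite sums with $b_j,c_j\in\mathcal D$. Indeed, \eqref{eq-witness} implies that the ideal generated by $q_N(a)$ is non-zero, contained in $\ker\lambda$, and invariant. Conversely, if $J_G\ne0$, it is generated by a strictly positive element, on which $1_G$ is non-zero by Lemma \ref{lem-ideals}. A lift of a suitable multiple of this element satisfies \eqref{eq-witness}.

It now suffices to see that \eqref{eq-witness} defines a Borel set of pairs $(N,a)$. The first two conditions are closed. For the third, note that $\|x\|_N$ is $1$-Lipschitz in $x$, so we only have to show that it is Borel in $N$ for fixed $x$. For $r\ge0$ we have $\|x\|_N>r$ if and only if there are $b\in\mathcal D$, an integer $l\ge1$, and states $\varphi,\psi$ of $C$ which are identically $1$ on $N$, such that
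$$(\varphi\otimes\psi)(b^*x^*xb)\ge r^2(\varphi\otimes\psi)(b^*b)+1/l.$$
For fixed $b$ and $l$ these conditions define a compact set of triples $(N,\varphi,\psi)$. Hence $\{N:\|x\|_N>r\}$ is a countable union of compact sets.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop-trees} shows that no $G_T$ is residually finite. Kirchberg \cite{Kir} proved that groups with property (T) and the factorization property are residually finite. So already $G_\emptyset$ is a Katayama group without the factorization property.
\end{remark}

\section{$C^*$-operator bimodules}\label{sec-bimod}

Let $(A,V,B)$ be a $C^*$-operator bimodule in the sense of \cite[Definition 10.1]{AEN}. Operator spaces are the case $A=B=\C$. By \cite[Sections 11 and 12]{AEN}, a coaction on $(A,V,B)$ gives a corner-preserving coaction on the Paulsen system
$$\big(A\oplus B,\,X(A,V,B)\big),\qquad X(A,V,B)=\begin{pmatrix}A&V\\V^*&B\end{pmatrix}.$$
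The crossed products of $(A,V,B)$ and the morphism $\Phi$ are obtained by taking corners. Writing $V_0=[A(G)\cdot V]$, we get the following sharp form of \cite[Theorem 12.9]{AEN}.

\begin{theorem}
Let $G$ be a locally compact group.
\begin{enumerate}
\item For every coaction $\delta$ of $G$ on $(A,V,B)$, the morphism $\Phi$ induces an isomorphism
$$(A,V,B)\dcp{\mu}\cong(A_0\otimes\K,V_0\otimes\K,B_0\otimes\K),$$
where the $\mu$-norms lie between the reduced and the universal norms.
\item The right hand side equals $(A,V,B)\otimes\K$ for all coactions of $G$ if and only if $G$ is a Katayama group.
\item $\Phi$ maps $(A,V,B)\dcp{u}$ onto $(A,V,B)\otimes\K$ for all coactions of $G$ if and only if $G$ is amenable.
\end{enumerate}
In (2) and (3) it suffices to consider coactions on operator spaces.
\end{theorem}
\begin{proof}
The action of $A(G)$ preserves the corners, and $X(A,V,B)_0$ is selfadjoint, so $X(A,V,B)_0=X(A_0,V_0,B_0)$. Hence (1) and the ``if'' parts of (2) and (3) follow from Theorem \ref{thm-duality}, Corollary \ref{cor-main} and Theorem \ref{thm-onto}.

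A coaction on a unital operator system $V$ is also a coaction on $(\C,V,\C)$. If $J_G\ne0$, then $V=J_G^1$ satisfies $V_0\ne V$, which completes (2). If $G$ is not amenable, let $V$ be the operator system from the proof of Theorem \ref{thm-onto}. Repeat the construction of $\Pi_n$ for the Paulsen system inside $M_2(V)$, using $\id_2\otimes\pi_n$, $1_2\otimes M$ and $1_2\otimes\rho$. The upper right corner of the resulting contraction is $(\varepsilon_n\otimes\id)\circ\Phi$, by the computation which gave \eqref{eq-Pi}. So the element $x\otimes k$ of that proof is again outside the range of $\Phi$.
\end{proof}

\end{document}
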